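\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[itemize]{noitemsep,leftmargin=0pt,itemindent=1em,topsep=2pt,label={$\star$}}

\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\dD}{\mathrm{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\uE}{\mathrm{E}}
\newcommand{\uU}{\mathrm{U}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\uW}{\mathrm{W}}
\newcommand{\uP}{\mathrm{P}}
\newcommand{\uFi}{\mathrm{Fi}}
\newcommand{\uBil}{\mathrm{Bil}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
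\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Regularity of the Itô map:\\ a proof by sewing in Hölder spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L.~Coutin and A.~Lejay showed that the solution of a Young or rough
differential equation has Hölder continuous Fréchet derivatives with respect to
the starting point, the vector field and the driver. We give a short,
self-contained proof. The sewing lemma is applied once, in a Hölder space of
functions of the unknown path, and a change of scale makes the Picard iteration
converge. No Omega lemma, linearized equation or implicit function theorem is
needed. For non-integer $p$, the argument also reaches the limiting Hölder
exponent.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Rough path theory gives a pathwise meaning to differential equations whose
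driver is too irregular for Stieltjes integration, for instance a trajectory of
a fractional Brownian motion. General accounts are found in
\cite{lyons,friz-victoir,friz-hairer}. We work with M.~Gubinelli's
\emph{controlled rough paths} (CRP) \cite{gubinelli}. They form Banach spaces,
so that Fréchet calculus is available.

Given $p\in[1,3)$ and Banach spaces $\uV$ and $\uW$, consider the equation
\begin{equation}
\label{eq:intro}
y_t=a+\int_0^t f(y_s)\vd z_s,\qquad a\in\uV,\quad f:\uV\to L(\uW,\uV).
\end{equation}
If $p<2$, then $y$ and $z$ are paths of finite $p$-variation. If $p\geq2$, they
are controlled by a fixed rough path $\bx$, which need not be geometric. The
\emph{Itô map} sends $(a,f,z)$ to $y$, and the \emph{flow} sends $a$ to $y_t$.
Their derivatives are the basic objects of Malliavin calculus and of small noise
expansions for~\eqref{eq:intro}.

Our subject is the following theorem of L.~Coutin and A.~Lejay
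\cite[Theorems~2 and~3]{coutin-lejay}. Set $m:=\lfloor p\rfloor$, and let
$k\geq1$, $\gamma\in(0,1]$ and $\kappa\in(0,1)$ satisfy $m+\kappa\gamma>p$.
\emph{For vector fields of class $\cC^{k+m-1,\gamma}$, the Itô map is locally of
class $\cC^{k,(1-\kappa)\gamma}$, jointly in all its arguments.} The full
statement is Theorem~\ref{thm:main} below. Remark~\ref{rem:hyp} compares it with
the one printed in~\cite{coutin-lejay}.

The closest earlier works are the following.
\begin{itemize}
\item X.-D.~Li and T.~Lyons \cite{li-lyons} proved the smoothness of the Itô map
with respect to the driver for $p<2$.

\item P.~Friz and N.~Victoir \cite[Chapter~11]{friz-victoir} differentiate the
solution with respect to the starting point and to regular perturbations of a
finite-dimensional geometric driver. They pass to the limit in ordinary
differential equations.

\item I.~Bailleul \cite{bailleul-ito} obtained derivatives of integer order with
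respect to $(f,z)$, for $f$ at least of class $\cC^3$. He combines the
contraction estimate of \cite{gubinelli} with the implicit function theorem.

\item L.~Coutin and A.~Lejay \cite{coutin-lejay} also use the implicit function
theorem. Their main step is an \emph{Omega lemma}, which gives the regularity of
$y\mapsto f(y)$ between two different spaces of CRP. It requires CRP with three
indices, an integral for such paths, estimates on differences of CRP and the
converse of Taylor's theorem. Existence and uniqueness are quoted, and the
passage from short to long times is left to the reader.

\item More recently, J.~Dause, P.~Friz, A.~Jentzen and J.~Song
\cite[Appendix~B]{dfjs} used a composition lemma and the implicit function
theorem for non-autonomous flows. N.~Li and X.~Gao \cite{li-gao} proved
well-posedness and stability of \eqref{eq:intro} by direct estimates on CRP.
\end{itemize}

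\medskip
The proof given here rests on three observations.
\begin{itemize}
\item The terms of the Riemann sums of $\int f(y)\vd z$ are elementary functions
of the path $y$, since $f$ and $\dD f$ are only composed with the \emph{linear}
maps $y\mapsto y_t$. We sew these terms in a Hölder space of functions of $y$.
The computation that defines the integral then also proves its regularity. The
path $f(y)$ is never placed in a space of CRP, and the usual space of CRP is the
only one needed.

\item The norm of a path is a supremum, and Hölder norms commute with suprema
(Lemma~\ref{lem:exchange}). Bounds at fixed times therefore give Fréchet
regularity in the space of paths. The same lemma carries Hölder bounds from the
Picard iterates to their limit.

\item After a change of scale, a short time interval becomes a small driver. As
the integral is linear in the driver, the Picard map is then small together with
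its derivatives. No separate contraction estimate is required, and existence,
uniqueness and regularity are obtained together.
\end{itemize}

\medskip
The conclusions are slightly stronger than those of \cite{coutin-lejay}. The
bounds hold on every ball, the flow is a global diffeomorphism, and the case
$m+\kappa\gamma=p$ is allowed (Proposition~\ref{prop:endpoint}).

Taken separately, the tools are classical. The sewing lemma is due to
M.~Gubinelli \cite{gubinelli} and to D.~Feyel and A.~de La Pradelle
\cite{feyel}, and we prove it by L.C.~Young's argument \cite{young}. Viewing an
integral with a parameter as a path in a Hölder space is familiar from
stochastic flows \cite{kunita}, and approximate flows are estimated in
$\cC^1$-norm in \cite{bailleul-flows}. Iterating a contraction in a Hölder ball
is a standard device for invariant manifolds \cite{lanford,henry}. Trading a
short time for a small parameter is the idea of J.~Robbin's proof \cite{robbin}
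for ordinary differential equations, and dilations are in common use for rough
paths. Finally, the interpolation inequality~\eqref{eq:interpolation} plays the
role of \cite[Lemma~1]{coutin-lejay}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations}

We fix $p\in[1,3)$, an integer $k\geq1$, $\gamma\in(0,1]$ and $\kappa\in(0,1)$.
We set $m:=\lfloor p\rfloor$ and $\alpha:=(1-\kappa)\gamma$, and we assume that
\begin{equation}
\label{eq:hyp}
m+\kappa\gamma>p.
\end{equation}

The letters $\uE,\uU,\uV,\uW$ stand for Banach spaces, and $L(\uU,\uV)$ for the
bounded linear maps from $\uU$ to $\uV$. Products of spaces carry the maximum
norm. Tensor products are completed for the projective norm, so that
$L(\uU,L(\uW,\uV))=L(\uU\otimes\uW,\uV)$.

The letters $\Omega$ and $\Lambda$ stand for open convex subsets of Banach
spaces, possibly unbounded. For $G:\Omega\to\uE$ with $j$ continuous Fréchet
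derivatives and $\beta\in(0,1]$, we set
\begin{equation*}
\norm{G}_j:=\max_{0\leq i\leq j}\,\sup_\Omega\abs{\dD^iG}
\quad\text{and}\quad
\norm{G}_{j,\beta}:=\max\{\norm{G}_j,H_\beta(\dD^jG)\},
\end{equation*}
where $H_\beta$ is the $\beta$-Hölder semi-norm. These norms define the Banach
spaces $\cC^j(\Omega,\uE)$ and $\cC^{j,\beta}(\Omega,\uE)$. The latter is
written $\cC^{j+\beta}$ in \cite{coutin-lejay}.

We use three elementary rules:
\begin{align}
\label{eq:product}
\norm{G\cdot F}_k&\leq C\norm{G}_k\norm{F}_k,\qquad
\norm{G\cdot F}_{k,\beta}\leq C\norm{G}_{k,\beta}\norm{F}_{k,\beta},\\
\label{eq:composition}
\norm{G\circ F}_{k,\beta}&\leq C'\norm{G}_{k,\beta},\\
\label{eq:interpolation}
\norm{G}_{k,\alpha}&\leq 2\norm{G}_k^{\kappa}\,\norm{G}_{k,\gamma}^{1-\kappa}
\leq2\norm{G}_{k,\gamma}.
\end{align}
Here the dot is any bilinear map of norm at most $1$. The constant $C$ depends
only on $k$, and $C'$ only on $k$ and on a bound for
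$\norm{\dD F}_{k-1,\beta}$. The first two rules follow from the Leibniz and
chain rules, because on a convex set a bounded function with a bounded
derivative is $\beta$-Hölder continuous. For the third, take a geometric mean of
the two bounds $2\norm{G}_k$ and $\norm{G}_{k,\gamma}\abs{y-y'}^\gamma$ on
$\abs{\dD^kG(y)-\dD^kG(y')}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fixed point theorem}

We first show that Hölder bounds pass to suprema and to limits.

\begin{lemma}
\label{lem:exchange}
A map $G:\Omega\to\uE$ belongs to $\cC^{k,\alpha}(\Omega,\uE)$ and satisfies
$\norm{G}_{k,\alpha}\leq K$ in each of the following cases.
\begin{enumerate}[noitemsep,topsep=2pt,leftmargin=2em,label={\normalfont\roman*)}]
\item The norm of $\uE$ is $\sup_i\abs{\ell_i(\cdot)}$ for a family of linear
maps $\ell_i$ from $\uE$ to Banach spaces $\uE_i$, and
$\norm{\ell_i\circ G}_{k,\alpha}\leq K$ for all $i$.
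\item $G$ is the pointwise limit of a sequence $(G_n)$ with
$\norm{G_n}_{k,\alpha}\leq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Identify $\uE$ with a closed subspace of the space $\widehat\uE$ of bounded
families in $\prod_i\uE_i$. For $j\leq k$, the family
$G^{(j)}(y):=(\dD^j(\ell_i\circ G)(y))_i$ is a $j$-linear map with values in
$\widehat\uE$, whose norm is the supremum of the norms of its components. Hence
$\abs{G^{(j)}}\leq K$ and $H_\alpha(G^{(k)})\leq K$. For $j<k$ and
$y,y+v\in\Omega$ with $\abs{v}\leq1$, the mean value inequality in each
component gives
\begin{equation*}
\abs{G^{(j)}(y+v)-G^{(j)}(y)-G^{(j+1)}(y)v}\leq K\abs{v}^{1+\alpha}.
\end{equation*}
Thus $G^{(j)}=\dD^jG$. These derivatives take their values in $\uE$, as they are
limits of difference quotients.

ii) Apply i) to $y\mapsto(G_n(y))_n$, with values in the space of convergent
sequences under the supremum norm. Then compose with the linear map $\lim$,
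whose norm is at most $1$.
\end{proof}

\begin{lemma}[Fixed points]
\label{lem:fixed}
There is a constant $c\geq1$, depending only on $k$, with the following
property. Let $B$ be the open unit ball of $\uE$, and let
$\Psi:B\times\Lambda\to\uE$ satisfy $c\norm{\Psi}_{k,\alpha}\leq1/2$. Then for
each $\lambda\in\Lambda$, the map $\Psi(\cdot,\lambda)$ has exactly one fixed
point $u(\lambda)$ in $B$, and $\norm{u}_{k,\alpha}\leq c\norm{\Psi}_{k,\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{eq:composition}, we may choose $c\geq1$ so that
$\norm{\Psi(v(\cdot),\cdot)}_{k,\alpha}\leq c\norm{\Psi}_{k,\alpha}$ whenever
$\norm{v}_{k,\alpha}\leq1/2$. By induction, the iterates $u_0:=0$,
$u_{n+1}(\lambda):=\Psi(u_n(\lambda),\lambda)$ satisfy
$\norm{u_n}_{k,\alpha}\leq c\norm{\Psi}_{k,\alpha}\leq1/2$. Since
$\Psi(\cdot,\lambda)$ is $1/2$-Lipschitz on $B$, the sequence $u_n(\lambda)$
converges to its only fixed point. We conclude with
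Lemma~\ref{lem:exchange}~ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The sewing lemma for paths of finite \texorpdfstring{$p$}{p}-variation}

We fix $T>0$ and a \emph{control} $\omega$. This is a family of numbers
$\omega_{s,t}\geq0$ such that $\omega_{r,s}+\omega_{s,t}\leq\omega_{r,t}$ for
$0\leq r\leq s\leq t\leq T$, and $\omega_{s,t}\to0$ uniformly as $t-s\to0$. For
a path $y$ and a two-parameter family $\mu$, we write
\begin{equation*}
h_{s,t}:=\omega_{s,t}^{1/p},\qquad y_{s,t}:=y_t-y_s,\qquad
\delta\mu_{r,s,t}:=\mu_{r,s}+\mu_{s,t}-\mu_{r,t}.
\end{equation*}
We also fix $R>0$ with $\omega_{0,T}\leq R$. The symbol $\lesssim$ denotes an
inequality up to a constant that depends only on $p$, $k$, $\gamma$, $\kappa$
and $R$.

\begin{lemma}[Sewing lemma \cite{young,gubinelli,feyel}]
\label{lem:sewing}
Let $\mu_{s,t}\in\uE$ satisfy $\abs{\delta\mu_{r,s,t}}\leq C\omega_{r,t}^\theta$
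with $\theta>1$. There is a path $I$ with $I_0=0$ such that the Riemann sums
$\sum_i\mu_{t_i,t_{i+1}}$ over partitions of $[s,t]$ converge to $I_{s,t}$ as
the mesh tends to $0$. Moreover,
\begin{equation}
\label{eq:sewing}
\abs{I_{s,t}-\mu_{s,t}}\leq\sum_{n\geq1}\varphi(2\omega_{s,t}/n)
\end{equation}
for every non-decreasing $\varphi$ such that
$\abs{\delta\mu_{r,s,t}}\leq\varphi(\omega_{r,t})$ for all $r\leq s\leq t$. In
particular,
$\abs{I_{s,t}-\mu_{s,t}}\leq2^\theta\zeta(\theta)C\omega_{s,t}^\theta$.
\end{lemma}

\begin{proof}
A partition of $[s,t]$ with $n\geq1$ inner points satisfies
$\sum_i\omega_{t_{i-1},t_{i+1}}\leq2\omega_{s,t}$. One of these points may
therefore be removed while changing the Riemann sum by at most
$\varphi(2\omega_{s,t}/n)$. Removing them all, we get \eqref{eq:sewing} with any
Riemann sum in place of $I_{s,t}$. Apply this on each interval of a partition,
with $\varphi(w)=Cw^\theta$. It shows that refining the partition changes the
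sum by at most
$2^\theta\zeta(\theta)C\omega_{s,t}\max_i\omega_{t_i,t_{i+1}}^{\theta-1}$. So
the sums converge, and their limit is additive in the interval.
\end{proof}

We use this lemma in a space of functions.

\begin{lemma}[Sewing in a Hölder space]
\label{lem:holder}
Let $\mu_{s,t}\in\cC^{k,\gamma}(\Omega,\uV)$ satisfy
\begin{equation}
\label{eq:defect}
\norm{\delta\mu_{r,s,t}}_k\lesssim h_{r,t}^{m+\gamma}
\quad\text{and}\quad
\norm{\delta\mu_{r,s,t}}_{k,\gamma}\lesssim h_{r,t}^{m}.
\end{equation}
Then the Riemann sums of $\mu$ converge pointwise on $\Omega$ to the increments
of a path $I$ in $\cC^{k,\alpha}(\Omega,\uV)$, with $I_0=0$ and
$\norm{I_{s,t}-\mu_{s,t}}_{k,\alpha}\lesssim h_{s,t}^{m+\kappa\gamma}$.
\end{lemma}

\begin{proof}
By \eqref{eq:interpolation},
$\norm{\delta\mu_{r,s,t}}_{k,\alpha}\lesssim h_{r,t}^{m+\kappa\gamma}$. Apply
Lemma~\ref{lem:sewing} in $\uE=\cC^{k,\alpha}(\Omega,\uV)$ with
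$\theta=(m+\kappa\gamma)/p>1$.
\end{proof}

The next lemma is all that we need to know about the vector field.

\begin{lemma}
\label{lem:linear}
Let $g$ be a function on $\uV$ with $\norm{g}_{k,\gamma}\leq1$, and let
$A,A'\in L(\uE,\uV)$ have operator norms at most $1$. Then, for the norms of
functions on $\Omega\subset\uE$,
\begin{equation*}
\norm{g\circ A}_{k,\gamma}\leq1
\quad\text{and}\quad
\norm{g\circ A-g\circ A'}_k\leq(k+1)\norm{A-A'}_1^\gamma.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\dD^j(g\circ A)(y)=\dD^jg(Ay)(A\,\cdot,\dotsc,A\,\cdot)$. This gives
the first bound, and hence the second when $\norm{A-A'}_1>1$. Otherwise, replace
the $j+1$ occurrences of $A$ by $A'$ one at a time. Each replacement costs at
most $\norm{A-A'}_1^\gamma$.
\end{proof}

Assume for the rest of this section that $1\leq p<2$. Let $[y]$ be the smallest
constant such that $\abs{y_{s,t}}\leq[y]h_{s,t}$ for all $s\leq t$. The paths
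$y:[0,T]\to\uV$ with $[y]<\infty$ form a Banach space $\uP\uV$. We define its
norm and an open convex subset by
\begin{equation}
\label{eq:norm}
\norm{y}:=\max\Big\{\sup_t\abs{y_t},[y]\Big\},\qquad
\Omega_R:=\{y\in\uP\uV\mid[y]<R\}.
\end{equation}
We set $\uFi:=\cC^{k+m-1,\gamma}(\uV,L(\uW,\uV))$, and we denote by $\uBil$ the
Banach space of bounded bilinear maps from $\uFi\times\uP\uW$ to $\uP\uV$. The
Young integral $\int f(y)\vd z$ is the limit of the Riemann sums of
$\mu_{s,t}:=f(y_s)z_{s,t}$.

In the next two proofs, \emph{every expression that contains $y$ is regarded as
a function of $y\in\Omega_R$}, and $\norm{\cdot}_k$, $\norm{\cdot}_{k,\beta}$
refer to this variable. Thus $y_t$ is a linear function with operator norm at
most $1$. For a linear function $A$,
\begin{equation}
\label{eq:lin}
\abs{Ay}\leq\eta[y]\text{ for all }y\in\uP\uV
\quad\Longrightarrow\quad
\norm{A}_{k,\beta}=\norm{A}_1\lesssim\eta.
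\end{equation}

\begin{proposition}[The Young integral]
\label{prop:young}
The formula $\fF(y)(f,z):=\int_0^\cdot f(y)\vd z$ defines a map
$\fF:\Omega_R\to\uBil$, and $\norm{\fF}_{k,\alpha}\lesssim1$.
\end{proposition}

\begin{proof}
Fix $f\in\uFi$ and $z\in\uP\uW$ of norms at most $1$. Since
\begin{equation*}
\delta\mu_{r,s,t}=(f(y_s)-f(y_r))z_{s,t},
\end{equation*}
Lemma~\ref{lem:linear} and \eqref{eq:lin} give \eqref{eq:defect}. They also give
$\norm{\mu_{s,t}}_{k,\gamma}\lesssim h_{s,t}$. By Lemma~\ref{lem:holder}, the
integral $I$ exists, with $\norm{I_{s,t}}_{k,\alpha}\lesssim h_{s,t}$ and so
$\norm{I_t}_{k,\alpha}\lesssim1$.

The Riemann sums are bilinear in $(f,z)$, so these bounds show that
$\fF(y)\in\uBil$. The norm of $\Phi\in\uBil$ is the supremum of
$\abs{\Phi(f,z)_t}$ and $\abs{\Phi(f,z)_{s,t}}/h_{s,t}$ over $f$ and $z$ as
above and over all times, the quotients with $h_{s,t}=0$ being omitted. Hence
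Lemma~\ref{lem:exchange}~i) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The sewing lemma for controlled rough paths}

Assume now that $2\leq p<3$. We fix a \emph{rough path} $\bx$, that is, a path
$x$ in $\uU$ and a family $\bx^2_{s,t}\in\uU\otimes\uU$ such that
\begin{equation}
\label{eq:rough}
\bx^2_{r,t}=\bx^2_{r,s}+\bx^2_{s,t}+x_{r,s}\otimes x_{s,t},\qquad
\abs{x_{s,t}}\leq h_{s,t},\qquad\abs{\bx^2_{s,t}}\leq h_{s,t}^2.
\end{equation}
Taking the constants in these two bounds equal to $1$ is no restriction, since
$\omega$ may be multiplied by a constant.

For a pair $(y,y^\dag)$ of paths in $\uV$ and $L(\uU,\uV)$, written $y$ for
short, we set $y^\sharp_{s,t}:=y_{s,t}-y^\dag_sx_{s,t}$. Now $[y]$ is the
smallest constant such that
\begin{equation*}
\abs{y^\dag_t}\leq[y],\qquad\abs{y^\dag_{s,t}}\leq[y]h_{s,t},\qquad
\abs{y^\sharp_{s,t}}\leq[y]h_{s,t}^2\qquad\text{for all }s\leq t.
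\end{equation*}
The pair is a CRP if $[y]<\infty$, and then
$\abs{y_{s,t}}\leq[y](h_{s,t}+h_{s,t}^2)\lesssim[y]h_{s,t}$. With this new
semi-norm, we define $\uP\uV$, $\norm{y}$, $\Omega_R$ and $\uBil$ as before.
Since $m=2$, we now have $\uFi=\cC^{k+1,\gamma}(\uV,L(\uW,\uV))$. A point
$a\in\uV$ is identified with the constant CRP $(a,0)$.

Following \cite{gubinelli}, the integral $I=\int_0^\cdot f(y)\vd z$ is the limit
of the Riemann sums of
\begin{equation*}
\mu_{s,t}:=f(y_s)z_{s,t}+\dD f(y_s)\nu_{s,t},\quad\text{where}\quad
\nu_{s,t}:=(y^\dag_s\otimes z^\dag_s)\bx^2_{s,t},
\end{equation*}
and it is paired with $I^\dag_t:=f(y_t)z^\dag_t$.

\begin{remark}
Up to an equivalent norm, $\uP\uV$ is the space $\uP_{p,p,p/2}(\bx,\uV)$ of
\cite[Theorem~3]{coutin-lejay}. The terms of the Riemann sums used there differ
from $\mu_{s,t}$ by $O(\omega_{s,t}^{3/p})$, so the two integrals coincide.
\end{remark}

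\begin{proposition}[The rough integral]
\label{prop:rough}
The formula $\fF(y)(f,z):=(I,I^\dag)$ defines a map $\fF:\Omega_R\to\uBil$, and
$\norm{\fF}_{k,\alpha}\lesssim1$.
\end{proposition}

\begin{proof}
Fix $f\in\uFi$ and $z\in\uP\uW$ of norms at most $1$. By
Lemma~\ref{lem:linear}, $\norm{f(y_t)}_{k,\gamma}\lesssim1$ and
$\norm{\dD f(y_t)}_{k,\gamma}\leq1$. Let $r\leq s\leq t$.

\smallskip\noindent I) For $\tau\in[0,1]$, set
$G_\tau:=\dD f((1-\tau)y_r+\tau y_s)-\dD f(y_r)$. Lemma~\ref{lem:linear} and
\eqref{eq:lin} give
\begin{equation}
\label{eq:G}
\norm{G_\tau}_k\lesssim h_{r,s}^\gamma
\quad\text{and}\quad\norm{G_\tau}_{k,\gamma}\lesssim1.
\end{equation}
By differentiation under the integral sign,
$\overline G:=\int_0^1G_\tau\vd\tau$ obeys the same bounds. We have
\begin{equation}
\label{eq:taylor}
f(y_s)-f(y_r)=(\dD f(y_r)+\overline G)y_{r,s},
\end{equation}
and in particular $\norm{f(y_s)-f(y_r)}_{k,\gamma}\lesssim h_{r,s}$.

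\smallskip\noindent II) By the definition of $\mu$ and then by
\eqref{eq:taylor},
\begin{align*}
\delta\mu_{r,s,t}
&=(f(y_s)-f(y_r))z_{s,t}+G_1\nu_{s,t}+\dD f(y_r)\,\delta\nu_{r,s,t}\\
&=\overline G\,(y_{r,s}\otimes z_{s,t})+G_1\nu_{s,t}+\dD f(y_r)\rho,
\end{align*}
where $\rho:=\delta\nu_{r,s,t}+y_{r,s}\otimes z_{s,t}$. Using \eqref{eq:rough}
and $z_{s,t}-z^\dag_rx_{s,t}=z^\sharp_{r,t}-z^\sharp_{r,s}$, we find
\begin{equation*}
\rho=(y^\dag_s\otimes z^\dag_s-y^\dag_r\otimes z^\dag_r)\bx^2_{s,t}
+y^\sharp_{r,s}\otimes z_{s,t}
+(y^\dag_rx_{r,s})\otimes(z^\sharp_{r,t}-z^\sharp_{r,s}).
\end{equation*}
The functions $y_{r,s}\otimes z_{s,t}$, $\nu_{s,t}$ and $\rho$ are linear in
$y$, and
\begin{equation*}
\abs{y_{r,s}\otimes z_{s,t}}+\abs{\nu_{s,t}}\lesssim[y]h_{r,t}^2,\qquad
\abs{\rho}\lesssim[y]h_{r,t}^3.
\end{equation*}
So \eqref{eq:defect} follows from \eqref{eq:lin}, \eqref{eq:G} and the product
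rule \eqref{eq:product}.

\smallskip\noindent III) By Lemma~\ref{lem:holder}, the integral $I$ exists and
$\norm{I_{s,t}-\mu_{s,t}}_{k,\alpha}\lesssim h_{s,t}^2$. Now
\begin{align*}
I^\sharp_{s,t}&=(I_{s,t}-\mu_{s,t})+f(y_s)z^\sharp_{s,t}+\dD f(y_s)\nu_{s,t},\\
I^\dag_{s,t}&=(f(y_t)-f(y_s))z^\dag_t+f(y_s)z^\dag_{s,t},
\end{align*}
and $I_t=I^\dag_0x_{0,t}+I^\sharp_{0,t}$. With I), this gives
\begin{equation*}
\norm{I^\sharp_{s,t}}_{k,\alpha}\lesssim h_{s,t}^2,\qquad
\norm{I^\dag_{s,t}}_{k,\alpha}\lesssim h_{s,t},\qquad
\norm{I^\dag_t}_{k,\alpha}+\norm{I_t}_{k,\alpha}\lesssim1.
\end{equation*}
As $(I,I^\dag)$ is bilinear in $(f,z)$, we get $\fF(y)\in\uBil$. Its norm is the
supremum of the norms of $I^\sharp_{s,t}/h_{s,t}^2$, $I^\dag_{s,t}/h_{s,t}$,
$I^\dag_t$ and $I_t$ over $f$, $z$, $s$ and $t$. Hence
Lemma~\ref{lem:exchange}~i) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
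\section{The Itô map}

Since $R$ may be taken arbitrarily large, the integral is defined for every
$y\in\uP\uV$. Let $a\in\uV$, $f\in\uFi$ and $z\in\uP\uW$. If $1\leq p<2$, we
take $b\in\uP\uV$ and consider
\begin{equation}
\label{eq:yde}
y_t=a+\int_0^tf(y_s)\vd z_s+b_{0,t}.
\end{equation}
If $2\leq p<3$, we take $b\in L(\uW,\uV)$ and consider
\begin{equation}
\label{eq:rde}
y_t=a+\int_0^tf(y_s)\vd z_s+bz_{0,t},\qquad y^\dag_t=(f(y_t)+b)z^\dag_t.
\end{equation}

\begin{theorem}
\label{thm:main}
Under \eqref{eq:hyp}, equation \eqref{eq:yde}, respectively \eqref{eq:rde}, has
exactly one solution $\fI(a,b,f,z)\in\uP\uV$ on $[0,T]$. The Itô map $\fI$ is of
class $\cC^{k,(1-\kappa)\gamma}$ from every open ball of the Banach space of
parameters $(a,b,f,z)$ to~$\uP\uV$.
\end{theorem}

\begin{proof}
When $p<2$, all mentions of $\bx$, $y^\dag$ and $y^\sharp$ are to be ignored.

\smallskip\noindent I) \emph{Reduction to $b=0$.} In \eqref{eq:rde}, replace $f$
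by $f+b$. In \eqref{eq:yde}, use the driver $(z,b)$ in $\uW\times\uV$ and the
vector field $(w,v)\mapsto f(\cdot)w+v$. Both changes of parameters are
continuous and affine, so we may assume that $b=0$.

\smallskip\noindent II) \emph{Change of scale.} Let $0<\epsilon\leq1$ and let
$J=[r,r']$ satisfy $\omega_{r,r'}\leq\epsilon^p$. On $J$, consider the control
$\epsilon^{-p}\omega$ and the rough path $(\epsilon^{-1}x,\epsilon^{-2}\bx^2)$.
They satisfy \eqref{eq:rough}, and we may take $R=1$ for them. We mark the
associated objects with a tilde.

The map $(y,y^\dag)\mapsto\widetilde y:=(y,\epsilon y^\dag)$ is an isomorphism
between the old and the new spaces of paths on $J$. When applied to $y$ and $z$,
it leaves $y^\sharp$, $z^\sharp$, $\mu$ and the relation $y^\dag=f(y)z^\dag$
unchanged. It therefore preserves the equation. Since $h=\epsilon\widetilde h$,
the new semi-norm of $\widetilde y$ is at most $\epsilon[y]$. Hence the linear
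map $Sy:=\widetilde y-y_r$, from paths on $[0,T]$ to rescaled paths on $J$,
satisfies
\begin{equation}
\label{eq:small}
\norm{Sy}\leq2\epsilon\norm{y}.
\end{equation}
Adding a constant to the driver does not change the integral. Thus $y$ solves
the equation on $J$ with $y_r=a$ if and only if $u:=\widetilde y-a$ solves
\begin{equation*}
u=\Psi(u,a,f,z):=\widetilde\fF(a+u)(f,Sz).
\end{equation*}

\noindent III) \emph{Solution on $J$.} Fix $M>0$. Let $\Lambda$ be the set of
$(a,f,z)\in\uV\times\uFi\times\uP\uW$ such that $f$ and $z$ have norms less than
$M$, and let $B$ be the open unit ball of $\widetilde\uP\uV$. For $u\in B$ and
any $a\in\uV$, we have $a+u\in\widetilde\Omega_1$. By
Proposition~\ref{prop:young} or~\ref{prop:rough}, the rules
\eqref{eq:product}--\eqref{eq:composition} and \eqref{eq:small},
\begin{equation*}
\norm{\Psi}_{k,\alpha}\leq C_M\,\epsilon\quad\text{on }B\times\Lambda,
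\end{equation*}
where $C_M$ depends only on $M$, $p$, $k$, $\gamma$ and $\kappa$. For every
$\epsilon$ with $cC_M\epsilon\leq1/2$, Lemma~\ref{lem:fixed} gives a unique
fixed point $u_J(a,f,z)$ in $B$, and
\begin{equation}
\label{eq:local}
\norm{u_J}_{k,\alpha}\leq cC_M\,\epsilon\quad\text{on }\Lambda.
\end{equation}
For such an $\epsilon$, we cut $[0,T]$ into finitely many intervals
$J_i=[t_i,t_{i+1}]$ with $\omega_{t_i,t_{i+1}}\leq\epsilon^p$.

\smallskip\noindent IV) \emph{Uniqueness.} Let $y$ and $y'$ be two solutions
with the same data in $\Lambda$. Choose $\epsilon$ in III) so that also
$2\epsilon\max\{\norm{y},\norm{y'}\}<1$. If $y_{t_i}=y'_{t_i}$, then by
\eqref{eq:small} the paths $Sy$ and $Sy'$ on $J_i$ lie in $B$, and they are
fixed points of the same map. So $y=y'$ on $J_i$, and on $[0,T]$ by induction.

\smallskip\noindent V) \emph{Existence and regularity on $[0,T]$.} We bring each
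$u_{J_i}$ back to the original scale by the isomorphism of II). Set $a_0:=a$
and, successively,
\begin{equation*}
y|_{J_i}:=a_i+u_{J_i}(a_i,f,z),\qquad a_{i+1}:=y_{t_{i+1}}.
\end{equation*}
By \eqref{eq:local}, \eqref{eq:composition} and induction, $a_i-a$ and
$y|_{J_i}-a$ are $\cC^{k,\alpha}$ functions on~$\Lambda$. Consecutive pieces
agree at $t_i$, including their components $y^\dag_{t_i}=f(a_i)z^\dag_{t_i}$.

Increments are additive, and
$y^\sharp_{r,t}=y^\sharp_{r,s}+y^\sharp_{s,t}+y^\dag_{r,s}x_{s,t}$. Cutting an
interval at the points $t_i$ thus shows that $y\in\uP\uV$, and that
$v\mapsto\max_i\norm{v|_{J_i}}$ is an equivalent norm on $\uP\uV$. By
additivity of the integral, $y$ is a solution. By Lemma~\ref{lem:exchange}~i),
the map $(a,f,z)\mapsto y-a$ belongs to $\cC^{k,\alpha}(\Lambda,\uP\uV)$. As $M$
is arbitrary, the proof is complete.
\end{proof}

For fixed $(b,f,z)$, the flow is $\ff_t(a):=\fI(a,b,f,z)_t$.

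\begin{corollary}
\label{cor:flow}
For $t\in[0,T]$, the map $\ff_t$ is a bijection of $\uV$. Both $\ff_t-\Id$ and
$\ff_t^{-1}-\Id$ belong to $\cC^{k,\alpha}(\uV,\uV)$.
\end{corollary}

\begin{proof}
By \eqref{eq:composition}, these properties are stable under composition. By V)
and \eqref{eq:local}, it is then enough to prove them for $\Id+g$, with
$\norm{g}_{k,\alpha}$ as small as we wish. For $v:=a-a'$, the equation
$a+g(a)=a'$ reads $v=-g(a'+v)$, which forces $\abs{v}<1$.
Lemma~\ref{lem:fixed} applies, with $a'\in\uV$ as the parameter.
\end{proof}

\begin{remark}
\label{rem:hyp}
Theorem~\ref{thm:main} and Corollary~\ref{cor:flow} contain Theorems~2 and~3 and
Corollaries~1 and~2 of \cite{coutin-lejay}. Two points in the arXiv statement of
Theorem~3 call for a comment.

First, it is printed with the condition $1+\kappa\gamma>p$, which never holds
for $p\geq2$. The condition under which the integral of \cite{coutin-lejay} is
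defined is $2+\kappa\gamma>p$, that is, \eqref{eq:hyp}.

Second, the implicit function theorem of \cite{coutin-lejay} requires $k\geq1$,
although the existence statement quoted there reads $k\geq0$. For $k=0$,
uniqueness fails. Indeed, take $\uU=\uV=\uW=\mathbb{R}$, $T=1$, $x=0$,
$\bx^2_{s,t}=\omega_{s,t}=t-s$, $(z,z^\dag)=(0,1)$ and $b=0$. Then
\eqref{eq:rde} is the ordinary differential equation $\dot y=f'(y)f(y)$. If
$f(y)=1+\abs{y}^{1+\gamma}$ near $0$ with $\gamma<1$, it has several solutions
starting from $0$.
\end{remark}

Condition \eqref{eq:hyp} says that $\alpha<m+\gamma-p$. We end by showing that
the limiting exponent $\alpha=m+\gamma-p$ is reached when $m<p<m+\gamma$.

\begin{proposition}
\label{prop:endpoint}
Theorem~\ref{thm:main} and Corollary~\ref{cor:flow} remain true if
$\kappa\in(0,1)$ satisfies $m+\kappa\gamma=p$.
\end{proposition}

\begin{proof}
The strict inequality \eqref{eq:hyp} was used only for Lemma~\ref{lem:holder},
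which we prove again. Since $m+\gamma>p$, Lemma~\ref{lem:sewing} applies in
$\cC^k(\Omega,\uV)$ and gives $I$ with
$\norm{I_{s,t}-\mu_{s,t}}_k\lesssim h_{s,t}^{m+\gamma}\lesssim\omega_{s,t}$.

Take $y,y'\in\Omega$ at distance $d>0$. The linear map
$\ell(G):=\dD^kG(y)-\dD^kG(y')$ is continuous on $\cC^k(\Omega,\uV)$. By
\eqref{eq:defect},
\begin{equation*}
\abs{\ell(\delta\mu_{r,s,t})}\lesssim\varphi(\omega_{r,t}),\quad\text{where}\quad
\varphi(w):=w^{m/p}\min\{w^{1/p},d\}^\gamma.
\end{equation*}
We apply \eqref{eq:sewing} to $\ell(\mu)$ and bound the series by an integral:
\begin{equation*}
\abs{\ell(I_{s,t}-\mu_{s,t})}
\lesssim\omega_{s,t}\int_0^\infty\frac{\varphi(w)}{w^2}\vd w
=\Big(\frac{p}{m+\gamma-p}+\frac{p}{p-m}\Big)\,\omega_{s,t}\,d^{\,m+\gamma-p}.
\end{equation*}
Since $m+\gamma-p=\alpha$, we get
$\norm{I_{s,t}-\mu_{s,t}}_{k,\alpha}\lesssim\omega_{s,t}=h_{s,t}^{m+\kappa\gamma}$.
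\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
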